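# A one-page proof of the Daugavet property for spaces of vector-valued Lipschitz maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that $\mathrm{Lip}_0(M,X)$ and $\mathcal F(M)\widehat\otimes_\pi X$ have the Daugavet property for every length space $M$ and every non-zero Banach space $X$. The proof forms pointwise convex combinations of two Lipschitz maps on disjoint annuli around a single point, and verifies the Daugavet equation directly.

## 1. Introduction

A Banach space has the *Daugavet property* if
$$\|I+T\|=1+\|T\|$$
for every bounded rank-one operator $T$ on it. Scalars are real, except in Section 4.

Let $M$ be a pointed metric space with at least two points, and let $X$ be a Banach space. We write $\mathrm{Lip}_0(M,X)$ for the space of Lipschitz maps $M\to X$ that vanish at the base point, normed by the least Lipschitz constant. If $\mathcal F(M)$ is the Lipschitz-free space over $M$, the universal properties of $\mathcal F(M)$ and of the projective tensor product give the standard isometric identifications
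$$(\mathcal F(M)\widehat\otimes_\pi X)^*=L(\mathcal F(M),X^*)=\mathrm{Lip}_0(M,X^*).\tag{1}$$

The space $M$ is a *length space* if $d(a,b)$ is always the infimum of the lengths of curves from $a$ to $b$. Equivalently, for every $\ell>d(a,b)$ there is a 1-Lipschitz curve $\gamma:[0,\ell]\to M$ from $a$ to $b$. Geodesic spaces, and in particular convex subsets of normed spaces, are length spaces.

**Theorem.** *Let $M$ be a pointed length space, complete or not, with at least two points, and let $X$ be a non-zero Banach space. Then $\mathrm{Lip}_0(M,X)$ and $\mathcal F(M)\widehat\otimes_\pi X$ have the Daugavet property.*

### Previous results

Ivakhno, Kadets and Werner [4] proved the case $X=\mathbb R$. García-Lirola, Procházka and Rueda Zoca [3, Theorem 3.5] proved that, for complete $M$, the space $\mathcal F(M)$ has the Daugavet property if and only if $M$ is a length space. They also asked about the vector-valued case.

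Rueda Zoca [7, Theorems 4.1 and 4.5] answered this for geodesic $M$ under extension hypotheses:

- For $\mathrm{Lip}_0(M,X)$ he assumed the *contraction-extension property* (CEP): every Lipschitz map from a subset of $M$ into $M$ extends to $M$ with the same constant.
- For $\mathcal F(M)\widehat\otimes_\pi X$ he assumed the *finite CEP*, which is the same condition for maps with finite range.

The Theorem contains both results without any extension hypothesis. It also contains their applications to convex subsets of Hilbert spaces, $L_1$-preduals and injective Banach spaces. By [3, Theorem 3.5] it covers the formulation in the introduction of [7] as well, where $M$ is complete and $\mathcal F(M)$ is assumed to have the Daugavet property.

The extension hypotheses were first removed by Medina and Rueda Zoca [6, Theorem 1 and its corollary], so the Theorem is due to them. Theirs is the simplest earlier proof known to me.

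### What is new

The contribution of this note is the proof in Section 2. For $\mathrm{Lip}_0(M,X)$ it quotes no result at all. In particular, it uses no extension theorem (not even McShane's or Hahn–Banach) and no geometric characterisation of the Daugavet property. The tensor product case follows from (1) by taking adjoints.

Section 3 compares the proof with the earlier ones. Section 4, which is not needed for the Theorem, shows that the same argument applies to natural subspaces and to a larger class of operators.

Two ideas are borrowed. The plan of changing one function so that it imitates another where the latter is steep, in many disjoint places, comes from [4]. Weights depending on the logarithm of the distance to a point were used by Kalton [5, §4] to decompose free spaces into annuli; see also [1, Lemma 3.3].

## 2. The proof

**Lemma 1.** *Let $M$ be a metric space, $p\in M$ and $\rho(x)=d(x,p)$. Let $f,g:M\to X$ be 1-Lipschitz with $f(p)=g(p)=0$, and let $\theta:\mathbb R\to[0,1]$ be $\varepsilon$-Lipschitz. Put $\varphi(x)=\theta(\log\rho(x))$ for $x\ne p$, and $\varphi(p)=0$. Then $h=g+\varphi\cdot(f-g)$ is $(1+2\varepsilon)$-Lipschitz.*

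*Proof.* Take $x,y\in M$ with $\rho(y)\le\rho(x)$, and write
$$
\begin{aligned}
h(x)-h(y)={}&\varphi(x)\big(f(x)-f(y)\big)+\big(1-\varphi(x)\big)\big(g(x)-g(y)\big)\\
&+\big(\varphi(x)-\varphi(y)\big)\big(f(y)-g(y)\big).
\end{aligned}\tag{2}
$$
The first line on the right is a convex combination of vectors of norm at most $d(x,y)$. The second line vanishes if $y=p$. Otherwise, since $\log t\le t-1$, its norm is at most
$$\varepsilon\log\frac{\rho(x)}{\rho(y)}\cdot2\rho(y)\le2\varepsilon\big(\rho(x)-\rho(y)\big)\le2\varepsilon\,d(x,y).\qquad\square$$

**Lemma 2.** *Let $M$ be a length space, $f\in\mathrm{Lip}_0(M,X)$ and $0<c<\|f\|$. Then there is $p\in M$ such that $\|f(q)-f(p)\|>c\,d(q,p)$ for points $q\neq p$ arbitrarily close to $p$.*

*Proof.* Choose $a,b\in M$ and $\ell>d(a,b)$ with $\|f(b)-f(a)\|>c\ell$. Let $\gamma:[0,\ell]\to M$ be a 1-Lipschitz curve from $a$ to $b$. The set
$$\{t\in[0,\ell]:\|f(\gamma(t))-f(a)\|\le ct\}$$
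is closed and contains $0$ but not $\ell$. Let $s<\ell$ be its maximum, and put $p=\gamma(s)$. For $s<t\le\ell$ the triangle inequality gives
$$\|f(\gamma(t))-f(p)\|>ct-cs\ge c\,d(\gamma(t),p).$$
In particular $\gamma(t)\ne p$. Moreover, $\gamma(t)\to p$ as $t\downarrow s$. $\square$

**Proof of the Theorem.** Let $T=\Lambda(\cdot)\,w$ be a rank-one operator on $\mathrm{Lip}_0(M,X)$, where $\Lambda$ is a bounded functional. Fix $0<\varepsilon<1$ and a unit vector $g$ with $Tg\ne0$. Put $f=Tg/\|Tg\|$.

Apply Lemma 2 to $f$ with $c=1-\varepsilon$ to obtain a point $p$. The change of base point $h\mapsto h-h(p)$ is a surjective linear isometry that preserves increments, so we may assume that $p$ is the base point. Write $\rho(x)=d(x,p)$. By the choice of $p$ there are points $q_n\neq p$ such that, with $t_n=\log\rho(q_n)$,
$$\|f(q_n)\|>(1-\varepsilon)\rho(q_n)\qquad\text{and}\qquad t_{n+1}<t_n-2/\varepsilon .$$
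Define
$$\theta_n(t)=\max\{0,\,1-\varepsilon|t-t_n|\},\qquad u_n(x)=\theta_n(\log\rho(x))\,\big(f(x)-g(x)\big),\qquad u_n(p)=0.$$

The functions $\theta_n$ have disjoint supports. A finite sum of them therefore equals their maximum, which is $\varepsilon$-Lipschitz and takes values in $[0,1]$. By Lemma 1,
$$\Big\|g+\sum_{n\in A}u_n\Big\|\le1+2\varepsilon\qquad\text{for every finite }A\subset\mathbb N.\tag{3}$$
Thus the sums $\sum_{n\in A}\Lambda(u_n)$ are bounded independently of $A$. It follows that $\sum_n|\Lambda(u_n)|<\infty$, and so
$$\|Tu_n\|\to0.\tag{4}$$

Since $\theta_n(t_n)=1$, the map $g+u_n+Tg$ takes the value $(1+\|Tg\|)f(q_n)$ at $q_n$. It vanishes at $p$, so its norm is at least $(1-\varepsilon)(1+\|Tg\|)$. Using (3) with $A=\{n\}$, we obtain
$$(1+2\varepsilon)\|I+T\|\ \ge\ \|(I+T)(g+u_n)\|\ \ge\ (1-\varepsilon)(1+\|Tg\|)-\|Tu_n\|.$$
Let $n\to\infty$, then let $\varepsilon\to0$, and take the supremum over $g$. This gives $\|I+T\|\ge1+\|T\|$. The reverse inequality is the triangle inequality.

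Finally, let $S$ be a rank-one operator on $\mathcal F(M)\widehat\otimes_\pi X$. By (1), $S^*$ is a rank-one operator on $\mathrm{Lip}_0(M,X^*)$. Hence
$$\|I+S\|=\|I+S^*\|=1+\|S^*\|=1+\|S\|.\qquad\blacksquare$$

## 3. Comparison with the earlier proofs

Both [7] and [6] first make $g$ constant on a small ball, then insert a steep bump inside that ball, and then estimate the norm of the sum. In [7] the first two steps use self-maps of $M$, which is why extension hypotheses appear. In [6] the flattening is done in the target space instead. That proof has seven ingredients:

1. a characterisation of the Daugavet property by weakly convergent nets;
2. a reduction to a scalar function, and the result of [4] that such a function is steep near infinitely many points;
3. a perturbation lemma making $g$ injective on a sequence of these points;
4. a nonlinear radial self-map of $X$ that collapses a ball, with an estimate of its Lipschitz constant;
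5. a bump obtained from McShane's theorem;
6. a lemma bounding the norm of the flattened map plus the bump;
7. a lemma saying that bounded, disjointly supported sequences in $\mathrm{Lip}_0(M,X)$ are weakly null.

Lemma 1 replaces items 4–6, because it passes from $g$ to $f$ in one step. It also replaces item 7: a sum of the weights is again an admissible weight, so the single inequality (3) gives both the norm bound and (4).

Item 3 disappears because our perturbations are supported on disjoint annuli by construction. These annuli have a common centre, so one steep point suffices, and Lemma 2 replaces item 2. Item 1 is not needed, since we estimate $\|I+T\|$ directly.

## 4. What else the proof gives

Here $X$ may be real or complex. The *slopes* of a map $v:M\to X$ are the vectors $(v(x)-v(y))/d(x,y)$ with $x\neq y$.

**Proposition.** *Let $M$ and $X$ be as in the Theorem, and let $E$ be one of the following closed subspaces of $\mathrm{Lip}_0(M,X)$:*

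*(a) the whole space;*

*(b) the closure of the maps whose range spans a finite-dimensional space;*

*(c) the maps whose set of slopes is relatively compact.*

*Then $\|I+T\|=1+\|T\|$ for every bounded operator $T:E\to E$ that is not bounded below on any subspace isomorphic to $c_0$. In particular, $E$ has the Daugavet property.*

Under the usual identifications, (b) is the injective tensor product $\mathrm{Lip}_0(M)\widehat\otimes_\varepsilon X$, and (c) is the space of compact operators from $\mathcal F(M)$ to $X$.

*Proof.* We may assume $T\neq0$. All three classes are preserved by a change of base point. We repeat the proof of the Theorem with $g\in E$, so that $f\in E$ too. Only two things need checking: that $u_n\in E$, and that (4) holds.

Write $u_n=\varphi_n\cdot(f-g)$, where $\varphi_n=\theta_n(\log\rho)$ and $\varphi_n(p)=0$. By Lemma 1 with $g=0$, the linear map $v\mapsto\varphi_nv$ is bounded on $\mathrm{Lip}_0(M,X)$. It does not enlarge the span of the range of $v$, so it preserves (b).

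For (c), apply (2) and the estimate following it with $v$ and $0$ in place of $f$ and $g$. They show that each slope of $\varphi_nv$ has the form $\alpha\sigma+\beta\sigma'$, where $\sigma,\sigma'$ are slopes of $v$, $|\alpha|\le1$ and $|\beta|\le\varepsilon$. So (c) is preserved as well, and $u_n\in E$ in every case.

By (3), the finite sums of the $u_n$ are uniformly bounded. Hence $Ue_n=u_n$ defines a bounded operator $U:c_0\to E$. We use the following classical result of Bessaga and Pełczyński [2]: if $V$ is a bounded operator from $c_0$ into a Banach space and $\|Ve_n\|\not\to0$, then $V$ is bounded below on the closed span $Z$ of some subsequence of $(e_n)$.

If (4) failed, we could apply this to $V=TU$. Then $U(Z)$ would be a copy of $c_0$ on which $T$ is bounded below, contrary to the hypothesis. $\square$
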